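\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\vk}{\varkappa}
\newcommand{\Do}{\mathring D}

\title[Green Functions of Random Walks in the Quadrant]{Green Functions of Random Walks in the Quadrant: Large Negative Jumps, Singular Directions and the Full Martin Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study partially homogeneous random walks in $\Z_+^2$ with a non-zero interior drift. Their negative jumps are bounded by an arbitrary constant and their positive jumps satisfy Cram\'er's condition.

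For negative jumps of size one, Ignatiouk-Robert divided the parameters into eight regions. In seven of them, the eighth being already known, she obtained the exact asymptotics of the Green function outside four families of singular directions. We remove both the restriction on the jumps and the restriction on the directions. In these seven regions we give an equivalent of the Green function for every way of going to infinity.

The full and the minimal Martin boundaries follow. In particular we prove her two conjectures, that the boundary is a closed arc in one region and a single point in two others. In the region for which no conjecture was made, it is a segment with exactly two minimal points.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Martin boundary of a transient Markov chain is the set of limits of its normalized Green function. It yields an integral representation of the non-negative harmonic functions, see Dynkin~\cite{Dy}. To identify it, one must control the Green function along all sequences going to infinity, because a single direction may carry a continuum of boundary points. Ney and Spitzer~\cite{NS} did this for homogeneous random walks in $\Z^d$. We do it here for reflected random walks in the quadrant.

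\subsection*{Random Walks on $\Z_+^2$}
An integer $L\ge1$ is given. The jump distribution of the chain $(Z(n))$ at $\ell\in\Z_+^2$ depends only on $(\ell_1\wedge L,\ell_2\wedge L)$. Thus the chain is homogeneous outside two strips of width $L$, and each coordinate may decrease by as much as $L$ in one step. With $\tau_0=\inf\{n\ge1:Z(n)=0\}$, we study
\[
g(j,k)=\sum_{n\ge0}\P_j(Z(n)=k,\ n<\tau_0)
\]
as $k$ goes to infinity. For a positive recurrent chain, $g(0,\cdot)$ is proportional to the invariant distribution. For a transient chain with Green function $G$, one has $G(0,k)=G(0,0)g(0,k)$, and $G(j,k)=g(j,k)+G(j,0)g(0,k)$ for $j,k\neq0$. Hence $G$ and $g$ define the same Martin compactification.

\subsection*{Literature}
\begin{enumerate}
\item Nearest neighbor walks were analyzed by Malyshev~\cite{Ma} and by Kurkova and Malyshev~\cite{KM}, by the saddle point method on an elliptic curve. Convergence domains and tail decay rates of invariant distributions for $L=1$ are due to Miyazawa~\cite{Mi} and to Kobayashi and Miyazawa~\cite{KoM}.

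\item The closest work is Ignatiouk-Robert~\cite{I}, which treats $L=1$ with unbounded positive jumps. It defines regions (B0)--(B7). In (B0)--(B6), its Theorems~3 and~4 give the asymptotics of $g$, except for one direction in (B1), two directions in (B2), and one axial direction in a sub-case of each of (B3) and (B5). The Martin boundary is left open in these cases. Section~3 of \cite{I} conjectures that it is a closed arc in (B2), and one point in (B3) and (B5).

\item Ignatiouk-Robert, Kurkova and Raschel~\cite{IKR} allow any $L$, for walks which escape along both axes. This is the region (B7).

\item For invariant distributions with larger jumps, Borovkov and Mogul'skii~\cite{BM} study interior directions. For bounded jumps, and with a Markov modulation, Ozawa and Kobayashi~\cite{OK} and Ozawa~\cite{O1} find the exact order of decay along the axes and along rational rays. Ozawa~\cite{O2} gives decay rates of occupation measures. Fixed rays do not detect the transitions described below.

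\item For a reflected Brownian motion whose drift points into the wedge, Franceschi, Kourkova and Petit~\cite{FKP} treat the edges and the directions where a saddle point meets a pole. An error function appears there. Part~iii) of our Theorem~\ref{Tdir} is a lattice counterpart of their results.
\end{enumerate}

\subsection*{A Quick Presentation}
Theorems~\ref{Taxes} and~\ref{Tdir} give the asymptotics of $g$ in (B0)--(B6) for every $L$, with no excluded direction. Theorem~\ref{TMartin} gives the Martin boundary.

From \cite{I} we borrow the classification, the use of a sum of two exponentials as a Lyapunov function, the growth argument for the positivity of harmonic functions, and the splitting of $g$ into three terms. The theorems of \cite{I} are not used in the proofs.

When $L=1$, one substitutes the small root of the kernel into a functional equation. For general $L$ there are $L$ small roots, which may collide, and we take instead the remainder modulo the polynomial that has these roots. This polynomial is the classical Wiener--Hopf factor, see \cite{Sp,BF}. It plays the role of the $G$-matrix in \cite{OK,O1}. The contribution of a pole is then obtained by summing the Ney--Spitzer estimate along a line, which works equally well in a singular direction. At a branch point the leading terms may cancel. The remainder computes this cancellation, and we conclude with the uniform saddle point method of van der Waerden~\cite{vdW} and of Lugannani and Rice~\cite{LR}.

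\section{Overview of the Results}

\subsection*{General Notations}
For $z=(x,y)$ and $k=(k_1,k_2)$ we write $z^k=x^{k_1}y^{k_2}$ and $w_k=k/\|k\|$. The set of unit vectors of $\R_+^2$ is $\mathbb S^1_+$, and $\Phi$ is the standard normal distribution function. The \emph{symmetric} form of a statement is obtained by exchanging the two coordinates. Everything proved below also holds in its symmetric form.

\subsection{Definitions and Assumptions}
Let $\mu_\ell(k)=\P_\ell(Z(1)=\ell+k)$. These are sub-probability measures with $\mu_\ell=\mu_{(\ell_1\wedge L,\ell_2\wedge L)}$, and $\mu=\mu_{(L,L)}$ is a probability measure. Put
\[
\phi_\ell(z)=\sum_k\mu_\ell(k)z^k,\qquad P=\phi_{(L,L)},\qquad D=\{z\in(0,\infty)^2:P(z)\le1\}.
\]
Let $S$ be the homogeneous walk on $\Z^2$ with jump law $\mu$, and let $G_\mu(k)=\sum_n\P_0(S(n)=k)$. Let $Z^{(1)}$ be the walk on $\Z\times\Z_+$ with jump law $\mu_{(L,m)}$ at height $m$. If $T$ is its first return time to $\Z\times\{0\}$, set
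\[
R_1(x)=\E_{(0,0)}\bigl(x^{Z^{(1)}_1(T)};\,T<\infty\bigr)\in(0,\infty],\qquad x>0.
\]
The walk $Z^{(2)}$ and the function $R_2$ are defined symmetrically. We assume the following throughout.
\begin{enumerate}[label=(H\arabic*)]
\item $S$ is irreducible on $\Z^2$, $P$ is finite in a neighborhood of $D$, and the interior $\Do$ of $D$ is not empty.
\item $Z$, $Z^{(1)}$ and $Z^{(2)}$ are irreducible, and every $\phi_\ell$ is finite in a neighborhood of $D$.
\item $R_1(x)<1$ for some $(x,y)\in D$, and $R_2(y')<1$ for some $(x',y')\in D$.
\end{enumerate}
For $L=1$, these conditions follow from Assumptions (A1)--(A3) of \cite{I}; see Sections~4 and~7 and Appendix~B there.

We recall some standard consequences of (H1), see \cite{NS}. In logarithmic coordinates, $D$ is compact and strictly convex, with an analytic boundary of non-zero curvature, and $P<1$ on $\Do$. Its projections are denoted by $[x_P^*,x_P^{**}]$ and $[y_P^*,y_P^{**}]$, its vertical sections by $[Y_1(x),Y_2(x)]$, and its horizontal sections by $[X_1(y),X_2(y)]$. For $z\in\partial D$ let
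\[
\m(z)=\sum_kk\,\mu(k)z^k,\qquad \mathcal Q_{il}(z)=\sum_kk_ik_l\,\mu(k)z^k .
\]
For a unit vector $w$, the function $z\mapsto z^w$ has a unique maximizer $z_D(w)=(x_D(w),y_D(w))$ on $D$. It is the point where $\m$ has direction $w$. Put $\lambda(k)=\max_{z\in D}\ln z^k$. Theorem~2.2 of \cite{NS} states that, uniformly as $\|k\|\to\infty$ in $\Z^2$,
\begin{equation}\label{NS}
G_\mu(k)\sim\frac{e^{-\lambda(k)}}{\sqrt{2\pi\|k\|\,\|\m\|\;w_k^\perp\!\cdot\mathcal Q\,w_k^\perp}},
\end{equation}
where $\m$ and $\mathcal Q$ are taken at $z_D(w_k)$ and $w_k^\perp$ is a unit vector orthogonal to $w_k$. We define $\sigma>0$ by $\sigma^2=\mathcal Q_{22}/\m_1$ at the rightmost point $z_D(1,0)$ of $D$.

\subsection{A Partition of the Space of Parameters}
By Lemma~\ref{LM} below, $\{x\in[x_P^*,x_P^{**}]:R_1(x)\le1\}$ is an interval $[x^*,x^{**}]$ containing $1$. Define $[y^*,y^{**}]$ symmetrically. With $X_i=X_i(y^{**})$ and $Y_i=Y_i(x^{**})$, the regions of \cite{I} make sense for every $L$:
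\[
\begin{array}{lll}
\text{(B0)}& X_1<x^{**}<X_2,& Y_1<y^{**}<Y_2;\\
\text{(B1)}& X_1<x^{**}=X_2,& Y_1<y^{**}=Y_2;\\
\text{(B2)}& x^{**}>X_2,& y^{**}>Y_2;\\
\text{(B3)}& x^{**}=X_1,& Y_1<y^{**}=Y_2;\\
\text{(B4)}& x^{**}<X_1,& y^{**}>Y_2;\\
\text{(B5)}& X_1<x^{**}=X_2,& y^{**}=Y_1;\\
\text{(B6)}& x^{**}>X_2,& y^{**}<Y_1;\\
\text{(B7)}& x^{**}\le X_1,& y^{**}\le Y_1.
\end{array}
\]
Exactly one of them occurs. Indeed, according as $(x^{**},y^{**})$ lies inside $D$, on $\partial D$ or outside $D$, it is interior to both sections, an end point of both, or outside both. As in \cite{I}, the region (B7), which is the subject of \cite{IKR}, is \emph{excluded from now on}. Set
\[
(x_d,y_d)=\begin{cases}(x^{**},y^{**})&\text{in (B0)--(B2)},\\ (x^{**},Y_2(x^{**}))&\text{in (B3), (B4)},\\ (X_2(y^{**}),y^{**})&\text{in (B5), (B6)},\end{cases}
\qquad
\begin{aligned}z_1&=(x_d,Y_2(x_d)),\\ z_2&=(X_2(y_d),y_d).\end{aligned}
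\]
In (B2), the set
\[
\mathcal A=\{z_D(w):w\in\mathbb S^1_+,\ x_D(w)<x_d,\ y_D(w)<y_d\}
\]
is a non-empty open arc with end points $z_1$ and $z_2$, see Lemma~\ref{Lgeo}. The corresponding set of directions is called $\mathcal W_0$ in \cite{I}.

\subsection{Harmonic Functions}
There is a finite set $E_0\not\ni0$ such that, for large $\|k\|$, $g(j,k)>0$ if and only if $j\notin E_0$; see Section~\ref{Sred}. Lemma~\ref{Lu} constructs a positive function $U_1(k)=(x^{**})^{k_1}u(k_2)$, harmonic for $Z^{(1)}$, such that, as $m\to\infty$,
\begin{equation}\label{unorm}
u(m)\sim\begin{cases}Y_1(x^{**})^m&\text{if }R_1(x^{**})=1,\\ m\,Y_1(x^{**})^m&\text{if }R_1(x^{**})<1.\end{cases}
\end{equation}
Let $U_2$ be the symmetric function, and let $U_\zeta(k)=\zeta^k$.

\begin{prop}[Dependence on the Initial State]\label{Pharm}
Let $U$ be $U_1$ in (B0)--(B4), or $U_2$ in (B0)--(B2), (B5), (B6), or $U_\zeta$ with $\zeta\in\mathcal A$ in (B2). Then
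\[
\vk(j)=\lim_{n\to\infty}\E_j\bigl(U(Z(n));\,\tau_0>n\bigr)
\]
exists and is harmonic for the chain killed at $0$. It vanishes on $E_0$ and is positive elsewhere. There are points $z,z'\in\Do\cap\bigl((0,x_d)\times(0,y_d)\bigr)$ and a constant $C$, which can be chosen locally independent of $\zeta$, such that
\begin{equation}\label{growth}
|\vk(j)-U(j)|\le C(z^j+z'^j),\qquad j\in\Z_+^2 .
\end{equation}
\end{prop}

These functions are denoted by $\vk_1$, $\vk_2$ and $\vk_\zeta$. By convention, $\vk_1=\vk_2$ in (B3)--(B6), where only one of the two has been defined.

\subsection{Asymptotics of the Green Function along the Axes}
Since $x_d<x_P^{**}$ outside (B2) and (B5), the following cases are exhaustive.
\[
\begin{array}{lll}
\text{(C1)}&\text{(B0)--(B4)},\ x_d<x_P^{**}&\gamma=0\\
\text{(C2)}&\text{(B2)},\ x_d=x_P^{**},\ R_1(x_d)=1\quad&\gamma=-1/2\\
\text{(C3)}&\text{(B2)},\ x_d=x_P^{**},\ R_1(x_d)<1&\gamma=-3/2\\
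\text{(C4)}&\text{(B6)}&\gamma=0\\
\text{(C5)}&\text{(B5)},\ x_d<x_P^{**}&\gamma=1\\
\text{(C6)}&\text{(B5)},\ x_d=x_P^{**},\ R_1(x_d)=1&\gamma=0\\
\text{(C7)}&\text{(B5)},\ x_d=x_P^{**},\ R_1(x_d)<1&\gamma=-1/2
\end{array}
\]

\begin{theorem}[Asymptotics with a Fixed Second Component]\label{Taxes}
There are constants $\nu_1(m)>0$ such that, for all $j\notin E_0$ and $m\ge0$,
\[
g(j,(n,m))\sim\nu_1(m)\,\vk_1(j)\,n^\gamma x_d^{-n}\qquad(n\to\infty).
\]
\end{theorem}

The constants are given by \eqref{sing1} and \eqref{sing2}. In the cases (C1) and (C5), put
\begin{equation}\label{c1}
c_1=\frac1{\m_2(z_1)}\sum_{r<L}\nu_1(r)\,Y_2(x_d)^r\bigl(\phi_{(L,r)}(z_1)-1\bigr).
\end{equation}
We show in Section~\ref{Ssing} that $c_1>0$. The constants $\nu_2(m)$ and $c_2$ are defined symmetrically.

\subsection{Asymptotics of the Green Function along Directions of $\mathbb S^1_+$}
Let
\[
t_1(k)=\operatorname{sgn}\bigl(x_D(w_k)-x_d\bigr)\sqrt{2\bigl(\lambda(k)-\ln z_1^k\bigr)},
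\]
and define $t_2(k)$ symmetrically. Our main result is the following.

\begin{theorem}[Asymptotics in All Directions]\label{Tdir}
Let $j\notin E_0$ and let $\min\{k_1,k_2\}\to\infty$.
\begin{enumerate}[label=\roman*)]
\item In (B0), $\ g(j,k)\sim c_1\vk_1(j)z_1^{-k}+c_2\vk_2(j)z_2^{-k}$.
\item In (B1),
\[
g(j,k)\sim x_d^{-k_1}y_d^{-k_2}\Bigl(c_1\vk_1(j)\,\Phi\bigl(t_1(k)\bigr)+c_2\vk_2(j)\,\Phi\bigl(-t_1(k)\bigr)\Bigr).
\]
\item In (B2), suppose that $w_k\to w$. If $z_D(w)\in\mathcal A$, then $g(j,k)\sim\vk_{z_D(w)}(j)G_\mu(k)$. If $x_D(w)\ge x_d$, then
\[
g(j,k)\sim\vk_1(j)\times\begin{cases}c_1z_1^{-k}\,\Phi(t_1(k))&\text{in (C1)},\\ 2\,G_\mu(k)&\text{in (C2)},\\ \dfrac{2k_2}{\sigma^2k_1}\,G_\mu(k)&\text{in (C3)}.\end{cases}
\]
If $y_D(w)\ge y_d$, the symmetric statement holds.
\item In (B5) and (B6),
\[
g(j,k)\sim\vk_2(j)\times\begin{cases}c_2z_2^{-k}&\text{in (C4) and (C6)},\\ c_2z_2^{-k}+c_1k_1z_1^{-k}&\text{in (C5)},\\ c_2z_2^{-k}\Bigl(2\Phi\Bigl(\dfrac{k_2}{\sigma\sqrt{k_1}}\Bigr)-1\Bigr)&\text{in (C7)}.\end{cases}
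\]
In (B3) and (B4), the symmetric statement holds.
\end{enumerate}
\end{theorem}

\noindent{\bf Remarks on Asymptotic Expressions.}
No condition is imposed on the speed at which $w_k$ approaches its limit. The cases left open in \cite{I}, already for $L=1$, are: ii) in the direction of $\m(z_1)$; iii) when $z_D(w)$ is an end point of $\mathcal A$; and iv) in (C6) and (C7) when $k_2=o(k_1)$, with its symmetric form. For $z_D(w)\in\mathcal A$, our prefactor is that of \eqref{NS}, which differs from the one displayed in the arXiv version of \cite[Theorem~4~vi)]{I}.

Although (B1) is defined by an equality, it contains a basic example, that of two independent stable $M/M/1$ queues. There $g(0,k)=x_d^{-k_1}y_d^{-k_2}$, formula \eqref{c1} gives $c_1\vk_1(0)=c_2\vk_2(0)=1$, and ii) with $j=0$ reduces to $\Phi(t)+\Phi(-t)=1$.

\subsection*{Outline of the paper}
Section~\ref{SMartin} derives the Martin boundary from these statements. Section~\ref{Sprel} studies the half-plane walk and Section~\ref{Sgeo} the geometry of the regions. Proposition~\ref{Pharm} is proved in Section~\ref{Sfe}, Theorem~\ref{Taxes} in Section~\ref{Ssing}, and Theorem~\ref{Tdir} in Section~\ref{Sdir}.

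\section{Application to the Martin Boundary}\label{SMartin}

Let $\partial_M$ be the set of pointwise limits of $g(\cdot,k)/g(0,k)$ as $\|k\|\to\infty$, with the topology of pointwise convergence. The killed chain can reach every state from $0$. So the Poisson--Martin theorem~\cite{Dy} applies: every non-negative harmonic function is an integral of minimal harmonic functions belonging to $\partial_M$. Let $K_1$, $K_2$, $K_\zeta$ be the functions $\vk_1$, $\vk_2$, $\vk_\zeta$ divided by their values at $0$.

\begin{theorem}[Martin Boundary]\label{TMartin}\
\begin{enumerate}[label=\roman*)]
\item In (B0), let $\alpha_1=\ln(X_2(y_d)/x_d)$ and $\alpha_2=\ln(Y_2(x_d)/y_d)$. Then $\partial_M$ is homeomorphic to $\Z\cup\{\pm\infty\}$ if $\alpha_1/\alpha_2$ is rational, and to $\R\cup\{\pm\infty\}$ otherwise. Its minimal points are $K_1$ and $K_2$.
\item In (B1), $\partial_M=\{\theta K_1+(1-\theta)K_2:0\le\theta\le1\}$. Its minimal points are $K_1\ne K_2$.
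\item In (B2), put $K_{z_1}=K_1$ and $K_{z_2}=K_2$. Then $\zeta\mapsto K_\zeta$ is a homeomorphism from $\overline{\mathcal A}$ onto $\partial_M$, and every point of $\partial_M$ is minimal.
\item In (B3)--(B6), $\partial_M$ is a single point.
\end{enumerate}
\end{theorem}

Assertions iii) and iv) contain the two conjectures of \cite{I}. Assertion i) is in \cite{I} for $L=1$, and this arithmetic dichotomy goes back to \cite{KM,IKR}. Assertion ii) shows that it disappears in (B1).

\begin{proof}
Every sequence going to infinity has a subsequence along which either one coordinate is constant, or both coordinates tend to infinity and $w_k$ converges. Theorems~\ref{Taxes} and~\ref{Tdir} apply to such subsequences, and iv) follows at once.

In (B0)--(B2) we have $X_1(y_d)<x_d$. So \eqref{growth} gives
\begin{equation}\label{axisgrowth}
K_1(n,0)\asymp x_d^n,\qquad K_2(n,0)=o(x_d^n),\qquad K_\zeta(n,0)=o(x_d^n)\quad(\zeta\in\mathcal A).
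\end{equation}
In particular $K_1\neq K_2$.

In (B0) and (B1), the elements of $\partial_M$ are the normalizations of $\theta c_1\vk_1+c_2\vk_2$, with $\theta=\infty$ standing for $K_1$. In (B0), $\theta$ runs over the limit points in $[0,\infty]$ of $e^{\alpha_1k_1-\alpha_2k_2}$, which gives the dichotomy. In (B1), it runs over the limit points of $\Phi(t_1(k))/\Phi(-t_1(k))$. Let $\xi_1=\m_1(z_1)/\m_2(z_1)>0$ and take $k_1=\lfloor\xi_1k_2+c\sqrt{k_2}\rfloor$ with $c\in\R$. Then $t_1(k)\to c\sqrt{\Lambda''(\xi_1)}$, where $\Lambda$ is the function of \eqref{omega} and $\Lambda''>0$. Thus every $\theta$ occurs. In both regions, the non-negative harmonic functions form the cone spanned by $K_1$ and $K_2$, so these two are the minimal ones.

In (B2), let $\zeta(w)$ be $z_1$ if $x_D(w)\ge x_d$, be $z_2$ if $y_D(w)\ge y_d$, and be $z_D(w)$ otherwise. The Martin kernel tends to $K_{\zeta(w)}$ along \emph{every} sequence going to infinity with $w_k\to w$. By a diagonal argument, $w\mapsto K_{\zeta(w)}$ is continuous. So $\zeta\mapsto K_\zeta$ maps $\overline{\mathcal A}$ continuously onto $\partial_M$. Injectivity and minimality both follow from this claim: if $K_{\zeta_0}=\int K_\zeta\,\varpi(d\zeta)$ for a probability measure $\varpi$ on $\overline{\mathcal A}$, then $\varpi=\delta_{\zeta_0}$.

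To prove it, let $\zeta=z_D(w)\in\mathcal A$ belong to the support of $\varpi$, and let $j\to\infty$ with $w_j\to w$. The local uniformity in \eqref{growth} gives $K_{\zeta_0}(j)\ge\zeta^je^{-o(\|j\|)}$. On the other hand,
\[
K_{\zeta_0}(j)\le C\bigl((1+\|j\|)\hat z^j+z^j+z'^j\bigr)
\]
with $z,z'\in\Do$. Here $\hat z$ is $\zeta_0$, $(x_d,Y_1(x_d))$ or $(X_1(y_d),y_d)$, according as $\zeta_0\in\mathcal A$, $\zeta_0=z_1$ or $\zeta_0=z_2$. Since $\zeta$ is the only maximizer of $z^w$ on $D$, we get $\hat z=\zeta$, and so $\zeta_0=\zeta$. Finally, by \eqref{axisgrowth} and its symmetric form, $\varpi$ can have an atom at $z_i$ only if $\zeta_0=z_i$.
\end{proof}

\section{Preliminary Results}\label{Sprel}

\subsection{The killed chain}\label{Sred}
Let $p(\ell,k)=\P_\ell(Z(1)=k)\mathbf 1_{\{k\ne0\}}$, so that $g=\sum_np^n$. This sum is finite because $Z$ is irreducible. Only states of $\{0,\dots,L\}^2$ can jump to $0$. So, after replacing $L$ by $L+1$, the kernel $p$ is itself partially homogeneous. \emph{From now on $\mu_\ell$ and $\phi_\ell$ refer to $p$.} The walks $S$, $Z^{(1)}$ and $Z^{(2)}$ are unchanged, and $L$ may be increased further at will.

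For each unit lattice vector, fix a path of $S$ with this displacement. These paths are allowed for $p$ as soon as both coordinates of the starting point exceed some $N_1$. For each $m\le N_1$, fix paths of $Z^{(1)}$ from $(0,m)$ to its neighbors. Their translates far to the right are allowed for $p$, and the same can be done with $Z^{(2)}$. Hence, for some $N_0$, the states with $\max\{k_1,k_2\}\ge N_0$ communicate under $p$. Let $E_0$ be the finite set of states from which they cannot be reached. Since $Z$ is irreducible, $0\notin E_0$.

\subsection{The small roots of the kernel}
The support of $\mu$ generates $\Z^2$. So the case of equality in the triangle inequality shows that, for complex $x,y$,
\begin{equation}\label{aper}
(|x|,|y|)\in D\ \text{ and }\ P(x,y)=1\quad\Longrightarrow\quad(x,y)=(|x|,|y|).
\end{equation}
The function $Q(x,y)=y^L(1-P(x,y))$ is a power series in $y$. Let $x_P^*<|x|<x_P^{**}$ and $Y_1(|x|)<\eta<Y_2(|x|)$. By Rouch\'e's theorem, $Q(x,\cdot)$ has exactly $L$ zeros in $|y|<\eta$. As $\eta$ is arbitrary, they satisfy $|y|\le Y_1(|x|)$. Let $W_x$ be the monic polynomial with these zeros. Its coefficients are analytic in $x$.

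If $f$ is analytic near the zeros of $W_x$, let $[f]_x$ be the polynomial of degree less than $L$ such that $(f-[f]_x)/W_x$ is analytic there. Hermite's formula reads
\begin{equation}\label{hermite}
[f]_x(y)=\frac1{2\pi i}\oint\frac{f(t)}{W_x(t)}\,\frac{W_x(t)-W_x(y)}{t-y}\,dt,
\end{equation}
with a contour surrounding the zeros. We identify $[f]_x$ with the row vector of its $L$ coefficients. Put $\pi_m(x)=[y^m]_x$, and define a kernel $p_x$ on $\Z_+$ by
\[
y^m\phi_{(L,m)}(x,y)=\sum_{m'\ge0}p_x(m,m')y^{m'}.
\]
For $m\ge L$, $W_x$ divides $y^m(1-P)$. Therefore
\begin{equation}\label{piharm}
\pi_m(x)=\sum_{m'}p_x(m,m')\pi_{m'}(x),\qquad m\ge L.
\end{equation}

\begin{lemma}\label{Lhit}
Let $T'=\inf\{n\ge0:S_2(n)<L\}$. For $m\ge0$ and $r<L$,
\[
\pi_m(x)_r=\E_{(0,m)}\bigl(x^{S_1(T')};\ T'<\infty,\ S_2(T')=r\bigr).
\]
This Laurent series converges on $x_P^*\le|x|\le x_P^{**}$, and for $x\in[x_P^*,x_P^{**}]$,
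\begin{equation}\label{piY}
\sum_{r<L}\pi_m(x)_rY_1(x)^r=Y_1(x)^m .
\end{equation}
\end{lemma}

\begin{proof}
For $m<L$, $\pi_m$ is the $m$-th basis vector. Iterating \eqref{piharm} gives
\[
\pi_m(x)=\E_{(0,m)}\bigl(x^{S_1(n\wedge T')}\pi_{S_2(n\wedge T')}(x)\bigr).
\]
By \eqref{hermite}, $\pi_{m'}(x)=O(\eta^{m'})$. So the event $\{T'\ge n\}$ contributes $O(P(|x|,\eta)^n)$, which tends to $0$. This proves the first formula. Relation \eqref{piY} holds in the open interval because $W_x(Y_1(x))=0$. The coefficients are non-negative, so \eqref{piY} implies convergence on the closed annulus, and it extends to the end points.
\end{proof}

\begin{lemma}\label{LW}
Let $x_P^*<a\le x_P^{**}$ and $b=Y_1(a)$.
\begin{enumerate}[label=\roman*)]
\item Near every $x_0\ne a$ with $|x_0|=a$, $W_x$ extends analytically, with zeros in $|y|<b$.
\item Near $a$, $W_x(y)=(y-Y_1(x))V_x(y)$. The polynomial $V_x$ is analytic in a full neighborhood of $a$ and has its zeros in $|y|<b$.
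\item If $a<x_P^{**}$, then $Y_1$ is analytic at $a$. If $a=x_P^{**}$, the curve $P=1$ has near $(a,b)$ an analytic parametrization
\begin{equation}\label{param}
z(s)=(x(s),y(s))=\bigl(ae^{-\sigma^2s^2/2},\ be^{s+O(s^2)}\bigr),
\end{equation}
with $Y_1(x(s))=y(-s)$ and $Y_2(x(s))=y(s)$ for small $s>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $a<x_P^{**}$, use \eqref{aper} and $\partial_yP(a,b)\neq0$. Let $a=x_P^{**}$. Since $\partial_xP(a,b)>0$, we have $Y_1(|x|)<b<Y_2(|x|)$ when $|x|<a$ is close to $a$. By \eqref{aper}, $Q(x,\cdot)$ has no zero on $|y|=b$ for $x$ near $x_0$. Its zeros in $|y|<b$ therefore define the extension in i).

Near $(a,b)$, the implicit function theorem writes the curve as
\[
\ln(x/a)=-\tfrac12\sigma^2\ln^2(y/b)+O(|y-b|^3).
\]
Taking a square root gives iii). The only zero of $Q(a,\cdot)$ on $|y|=b$ is the double zero $b$. For real $x<a$ it splits into $Y_1(x)$ and $Y_2(x)$, and only the first is a zero of $W_x$. Hence $Q(a,\cdot)$ has $L-1$ zeros in $|y|<b$. Their perturbations define $V_x$.
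\end{proof}

The values $\Re s>0$ correspond to a neighborhood of $a$ slit along $[a,\infty)$. Let $v$ be the coefficient vector of $V_a/V_a(b)$. Taking the residue at $t=b$ in \eqref{hermite} gives
\begin{equation}\label{v}
\lim_{m\to\infty}b^{-m}\pi_m(a)=v .
\end{equation}
In particular $v\ge0$, and $v\ne0$.

\subsection{The return matrix}
Let $M(x)$ be the $L\times L$ matrix whose row $r$ is
\[
[y^r\phi_{(L,r)}(x,y)]_x=\sum_mp_x(r,m)\pi_m(x).
\]
By Lemma~\ref{Lhit}, it is the generating matrix of the horizontal displacement of $Z^{(1)}$ between two successive visits to the strip $\{k_2<L\}$. By \eqref{piY} and (H2), it converges and is continuous on the closed annulus. For positive $x$ it is non-negative and irreducible. Let $\rho(x)$ be its Perron eigenvalue.

\begin{lemma}\label{LM}\
\begin{enumerate}[label=\roman*)]
\item On $[x_P^*,x_P^{**}]$, $R_1-1$ and $\rho-1$ have the same sign. The set $\{\rho\le1\}$ is an interval $[x^*,x^{**}]\ni1$ with $x^*<x^{**}$, and $\rho<1$ in its interior. If $x^{**}<x_P^{**}$, then $\rho(x^{**})=1$ and $\rho'(x^{**})>0$.
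\item If $x^*<|x|\le x^{**}$, then $I-M(x)$ is invertible, unless $x=x^{**}$ and $\rho(x^{**})=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\sum_nt^nM(x)^n(0,0)=1/(1-R(t))$, where $R(t)$ is the series of first returns to $0$. It is strictly increasing, and $R(1)=R_1(x)$. The left-hand side converges for $t<1/\rho(x)$ and has a pole at $1/\rho(x)$. So $R(1/\rho(x))=1$, which proves the claim on signs. Next, $\ln\rho$ is convex in $\ln x$, as the limit of $n^{-1}\ln\sum_{r,r'}M(x)^n(r,r')$. The rest of i) follows from convexity, continuity, (H3) and $R_1(1)\le1$.

Suppose that $M(x)e=e$ with $e\ne0$. Then $|e|\le M(|x|)|e|$. Pairing with the left Perron vector gives $\rho(|x|)\ge1$. So $|x|=x^{**}$, $\rho(|x|)=1$, equality holds, and $|e|>0$. By equality in the triangle inequality, the function $(n,r)\mapsto(x/|x|)^ne_r/|e_r|$ takes the same value at two successive visits of $Z^{(1)}$ to the strip. By irreducibility it is constant, so $x=|x|$.
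\end{proof}

For a column vector $e$, let $e(m)=\pi_m(x)e$ be its extension to $\Z_+$. By \eqref{piharm},
\begin{equation}\label{ext}
p_xe(m)=e(m)\quad(m\ge L),\qquad p_xe(r)=(M(x)e)_r\quad(r<L).
\end{equation}
Given $a$, a function $\psi$ on $\Z_+$ and a function $f$ with $f(a,y)=\sum_mf_my^m$, write $\langle f,\psi\rangle=\sum_mf_m\psi(m)$.

When $a=x_P^{**}$ and $b=Y_1(a)$, define
\[
q(m)=b\,\partial_y\bigl(y^m-[y^m]_a\bigr)\big|_{y=b}=\sum_{r<L}(m-r)\,b^r\pi_m(a)_r,
\]
where we used \eqref{piY}. This function vanishes for $m<L$, is positive for $m\ge L$, and is equivalent to $mb^m$. Since $P(a,b)=1$ and $\partial_yP(a,b)=0$, it satisfies $p_aq(m)=q(m)$ for $m\ge L$. The column vector $\hat q=(p_aq(r))_{r<L}$ is non-negative, and it is non-zero because $Z^{(1)}$ can leave the strip.

\begin{lemma}\label{Lu}
Let $a=x^{**}$. If $\rho(a)=1$, let $u$ be the extension of the Perron vector of $M(a)$ normalized by $vu=1$. If $\rho(a)<1$, so that $a=x_P^{**}$, let
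\[
u(m)=q(m)+\pi_m(a)(I-M(a))^{-1}\hat q .
\]
Then $u>0$, $p_au=u$, and \eqref{unorm} holds.
\end{lemma}

\begin{proof}
This follows from \eqref{ext}, \eqref{piY} and \eqref{v}. In the second case, note that all entries of $(I-M(a))^{-1}$ are positive.
\end{proof}

When $\rho(x^{**})=1$, we denote by $\chi$ the left Perron vector of $M(x^{**})$ with $\chi u=1$.

\begin{lemma}[Expansions at the Branch Point]\label{Lbranch}
Let $a=x_P^{**}$ and write $\Delta_sf=f(z(s))-[f]_{x(s)}(y(s))$. If $f(x,y)$ is analytic near $\{a\}\times\{|y|\le b\}$, then $[f]_{x(s)}$ and $\Delta_sf$ are analytic at $s=0$, and
\[
[f]_{x(s)}=[f]_a-s\langle f,q\rangle v+O(s^2),\qquad\Delta_sf=2s\langle f,q\rangle+O(s^2).
\]
In particular, $M(x(s))=M(a)-s\,\hat qv+O(s^2)$.
\end{lemma}

\begin{proof}
Write $f=Wf^\sharp+[f]$, where $W=(y-y(-s))V_{x(s)}(y)$. All terms are analytic in $s$. By the definition of $q$, $\langle f,q\rangle=bV_a(b)f^\sharp(b)$ at $s=0$. Since $x'(0)=0$ and $y'(0)=b$, differentiation at $s=0$ gives
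\[
0=bV_af^\sharp+W_a\,\partial_sf^\sharp+\partial_s[f].
\]
Reducing modulo $W_a$, we get $\partial_s[f]=-bf^\sharp(b)V_a=-\langle f,q\rangle v$. The second expansion follows from $\Delta_sf=(y(s)-y(-s))\,V_{x(s)}(y(s))\,f^\sharp(y(s))$.
\end{proof}

A Perron eigenvalue is simple. So, if $a=x^{**}$ and $\rho(a)=1$, then as $x\to a$,
\begin{equation}\label{resolvent}
(I-M(x))^{-1}\sim\frac{u\chi}{1-\rho(x)},\qquad
1-\rho(x)\sim\begin{cases}\rho'(a)(a-x)&\text{if }a<x_P^{**},\\ s\,\chi\hat q&\text{if }a=x_P^{**},\ x=x(s).\end{cases}
\end{equation}
Both $\rho'(a)$ and $\chi\hat q$ are positive.

\section{The Geometry of the Regions}\label{Sgeo}

\begin{lemma}\label{Lgeo}\
\begin{enumerate}[label=\roman*)]
\item In (B5) and (B6), we have $y_d<y_P^{**}$, $X_1(y_d)<x_d$, $x^*<x_d\le x^{**}$ and $Y_1(x_d)=y_d$. Moreover $Y_1<y_d$ on $(X_1(y_d),x_d)$, and $Y_1'>0$ on $[x_d,x_P^{**})$.
\item In (B0)--(B4), $Y_1(x_d)<y_d$.
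\item In (B2), no point of $D$ has both $x\ge x_d$ and $y\ge y_d$. The set $\mathcal A$ is a non-empty open arc with end points $z_1$ and $z_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) In (B5), $X_1(y_d)<x_d$ and $Y_1(x_d)=y_d$ by definition, and the inequality forces $y_d<y_P^{**}$. In (B6), $y_P^*<y_d<Y_1(x^{**})\le y_P^{**}$, so $X_1(y_d)<x_d$. If $Y_1(x_d)$ were less than $y_d$, then $Y_1$ would take the value $y_d$ in $(x_d,x^{**})$, contrary to $x_d=X_2(y_d)$. So $Y_1(x_d)=y_d$. In both regions $(x,y_d)\in\Do$ for $X_1(y_d)<x<x_d$. The claims on $Y_1$ follow, since $\ln Y_1$ is convex in $\ln x$.

It remains to check that $x^*<x_d$ in (B6). Since $Y_1(1)\le1\le y_d$, we have $x_d\ge1$. Suppose that $x_d=1$. Then $y^{**}=y_d=1$ and $X_1(1)<X_2(1)=1$, so $S$ has a positive horizontal drift. The walk $Z^{(2)}$ can then leave the vertical axis for ever, and $R_2(1)<1$. This contradicts the symmetric form of Lemma~\ref{LM}~i), because $y^{**}<y_P^{**}$. Thus $x_d>1\ge x^*$.

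ii) This holds by definition in (B0)--(B2), and by the symmetric form of i) in (B3) and (B4).

iii) If there were such a point, $(x_d,y_d)$ would lie in the logarithmic convex hull of this point, $z_1$ and $z_2$, and hence in $D$, which is false. Along the arc $z_D(\mathbb S^1_+)$, $x$ increases to $x_P^{**}$ while $y$ decreases from $y_P^{**}$. So its parts $\{x\ge x_d\}$ and $\{y\ge y_d\}$ are disjoint, non-empty and closed end arcs. This proves the claim.
\end{proof}

Call a pair $z=(x,y)$, $z'=(x',y')$ of points of $\Do$ \emph{admissible} if
\[
x^*<x<x_d,\qquad y^*<y'<y_d,\qquad x'<x,\qquad y<y'.
\]

\begin{lemma}\label{Ladm}
Let $\bar y<y_d$. For every $x<x_d$ close to $x_d$, and every $y>Y_1(x)$ close to $Y_1(x)$, the point $z=(x,y)$ belongs to an admissible pair with $y'>\bar y$.
\end{lemma}

\begin{proof}
It is enough to find $y'\in(\max\{\bar y,y^*\},y_d)$ with $X_1(y')<x$ and $Y_1(x)<y'$, and then to take $x'$ slightly larger than $X_1(y')$. We use Lemma~\ref{Lgeo}. Outside (B3) and (B4), every $x<x_d$ close to $x_d$ satisfies $X_1(y_d)<x$ and $Y_1(x)<y_d$, so any $y'$ close enough to $y_d$ will do. In (B3) and (B4), first fix $y'$ close to $y_d$, so that $X_1(y')<x_d$ and $Y_1(x_d)<y'$. Then take $x$ close to $x_d$.
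\end{proof}

\section{The Functional Equation and the Convergence Domain}\label{Sfe}

\subsection{A Lyapunov estimate}
\begin{lemma}\label{Llyap}
For every admissible pair there is a constant $C$ such that
\[
\sum_kg(j,k)(z^k+z'^k)\le C(z^j+z'^j),\qquad j\in\Z_+^2 .
\]
\end{lemma}

\begin{proof}
Let $e$ be the extension of the Perron vector of $M(x)$. By \eqref{piY}, $e(m)=O(y^m)$. Put $f_1(k)=x^{k_1}(e(k_2)+\eps y^{k_2})$. Then $f_1(k)\asymp z^k$ and $(I-p)f_1(k)=O(z^k)$. We have $\rho(x)<1$ and $P(z)<1$. So, for small $\eps$, \eqref{ext} gives $(I-p)f_1(k)\ge cz^k$ for $k_1\ge L$, with $c>0$.

Define $f_2$ symmetrically from $z'$, and let $f=f_1+f_2$. At infinity, $z^k=o(z'^k)$ on the strip $\{k_1<L\}$, and $z'^k=o(z^k)$ on the strip $\{k_2<L\}$. Hence $(I-p)f\ge c'f-C\mathbf 1_E$ for some $c'>0$ and some finite set $E$. Applying $p^n$ and summing over $n$, we get
\[
c'\sum_kg(j,k)f(k)\le f(j)+C\sum_{k\in E}g(j,k).
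\]
The last sum is at most a constant times the probability that the killed chain hits $E$. This probability is at most $f(j)/\min_Ef$, since $f$ is superharmonic outside $E$.
\end{proof}

\subsection{Proof of Proposition~\ref{Pharm}}
The function $(p-I)U_1$ vanishes for $k_1\ge L$. For $k_1<L$ it is $O(\bar y^{k_2})$, for any $\bar y>Y_1(x_d)$. By Lemma~\ref{Lgeo}~ii) we may take $\bar y<y_d$. The function $(p-I)U_\zeta$ vanishes outside the two strips and is $O(\zeta^k)$ on them. In both cases Lemma~\ref{Ladm} provides an admissible pair with $|(p-I)U(k)|\le C(z^k+z'^k)$, locally uniformly in $\zeta$. The case of $U_2$ is symmetric. By Lemma~\ref{Llyap}, $p^nU=U+\sum_{i<n}p^i(p-I)U$ converges to
\begin{equation}\label{kappa}
\vk=U+g(p-I)U,
\end{equation}
and \eqref{growth} holds.

This limit is non-negative, and it is harmonic by \eqref{kappa}. It vanishes on $E_0$, because from there the killed chain stays in a finite set and dies. By \eqref{growth}, $\vk_1(n,0)>0$ for large $n$, and $\vk_\zeta(j)>0$ when $j$ is far away in the direction of $\m(\zeta)$. These states can be reached from every $j\notin E_0$, so $\vk(j)>0$ for such $j$. \qed

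\subsection{The functional equation}
From now on, $j\notin E_0$ is fixed and
\[
a=x_d,\qquad b=Y_1(x_d).
\]
Let $H(z)=\sum_kg(j,k)z^k$ and
\begin{align*}
h_m(x)&=\sum_ng(j,(n,m))x^n,& A_r(z)&=y^r(\phi_{(L,r)}-P)(z),\\
\tilde h_m(y)&=\sum_ng(j,(m,n))y^n,&\tilde A_r(z)&=x^r(\phi_{(r,L)}-P)(z).
\end{align*}
By Lemmas~\ref{Ladm} and~\ref{Llyap}, $h_m$ converges for $|x|<x_d$ and $\tilde h_m$ converges for $|y|<y_d$. Also, $H$ converges when $|x|<a$ is close to $a$ and $|y|$ is slightly larger than $Y_1(|x|)$. At such points, the identity $g=I+gp$ gives $H(z)=z^j+\sum_\ell g(j,\ell)z^\ell\phi_\ell(z)$. We rewrite it as
\begin{equation}\label{FE}
(1-P)H=F:=F_1+B,\qquad F_1=\sum_{r<L}h_r(x)A_r(z),
\end{equation}
where
\[
B(z)=z^j+\sum_{\ell:\,\ell_1<L}g(j,\ell)\,z^\ell\bigl(\phi_\ell-\phi_{(L,\ell_2)}\bigr)(z).
\]
The series $B$ has no negative power of $y$. It is analytic for $|x|$ near $a$ and $|y|<\min\{y_d,b+\eps\}$. Moreover,
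\begin{equation}\label{B}
B=F_0+F_2,\qquad F_2=\sum_{r<L}\tilde h_r(y)\tilde A_r(z).
\end{equation}
Here $F_0$ is a finite linear combination of monomials and of their products with the $\phi_\ell$, so it converges in a neighborhood of $D$.

Equation \eqref{FE} is equivalent to
\begin{equation}\label{FE2}
Q(x,y)\sum_{m\ge L}h_m(x)y^{m-L}=\sum_{r<L}h_r(x)\,y^r(\phi_{(L,r)}-1)+B .
\end{equation}
The left-hand side is divisible by $W_x$. So the row vector $h=(h_r)_{r<L}$ satisfies
\begin{equation}\label{key}
h(x)\bigl(I-M(x)\bigr)=[B]_x,\qquad a-\eps<|x|<a .
\end{equation}

\section{Singularity Analysis and Asymptotics along the Axes}\label{Ssing}

We have $b\le y_d$ and $x^*<a\le x^{**}$. By Lemmas~\ref{LW}~i) and~\ref{LM}~ii), the formula $h=[B]_x(I-M(x))^{-1}$ continues $h$ analytically across every point $x_0\ne a$ of the circle $|x|=a$. We now show that it makes $h$ meromorphic at $a$, in the variable $x$ if $a<x_P^{**}$ and in the variable $s$ of \eqref{param} if $a=x_P^{**}$. We also compute the leading term.

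\subsection{The regions (B0)--(B4)}
Here $b<y_d$, so $B$ is analytic near $\{a\}\times\{|y|\le b\}$, and $h$ is meromorphic as claimed. We have $\langle z^\ell\phi_\ell,u\rangle=pU_1(\ell)$ and $\langle z^\ell\phi_{(L,\ell_2)},u\rangle=U_1(\ell)$. Hence \eqref{kappa} gives
\[
\langle B,u\rangle=\vk_1(j).
\]
If $\rho(a)=1$, this reads $[B]_au=\vk_1(j)$, and \eqref{resolvent} applies. If $\rho(a)<1$, then $h$ is analytic in $s$ and the identity reads $\langle B,q\rangle+h(a)\hat q=\vk_1(j)$. Differentiating \eqref{key} at $s=0$ with Lemma~\ref{Lbranch} then gives $\partial_sh\,(I-M(a))=-\vk_1(j)v$. In summary,
\begin{equation}\label{sing1}
\begin{aligned}
&\text{(C1)}\quad h\sim\frac{\vk_1(j)\,\chi}{\rho'(a)(a-x)},\qquad\qquad
\text{(C2)}\quad h\sim\frac{\vk_1(j)\,\chi}{s\,\chi\hat q},\\
&\text{(C3)}\quad h=h(a)-s\,\vk_1(j)\,v(I-M(a))^{-1}+O(s^2).
\end{aligned}
\end{equation}

We use the transfer theorem \cite[Corollary~VI.1]{FS} in the following form. Let $f$ be analytic in a disc $|x|<a'$, $a'>a$, slit along $[a,a')$. Suppose that $f(x)=f_0+(c+o(1))(1-x/a)^{-\gamma-1}$ at $a$, with $c\neq0$ and $\gamma\notin\{-1,-2,\dots\}$. Then the $n$-th coefficient of $f$ is equivalent to $cn^\gamma a^{-n}/\Gamma(\gamma+1)$.

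Now $s\sim\sigma^{-1}\sqrt{2(1-x/a)}$ and $\Gamma(-1/2)<0$. The vectors $\chi$ and $v(I-M(a))^{-1}$ are positive. This proves Theorem~\ref{Taxes} for $m<L$ in (C1)--(C3).

\subsection{Positivity of $c_1$}\label{Spos}
In (C1), the vector $(\nu_1(r))_{r<L}$ is a positive multiple of $\chi$. Let $\hat y=Y_2(a)>b$ and $f(y)=\sum_r\chi_ry^r(\phi_{(L,r)}(a,y)-1)$. We must show that $f(\hat y)>0$. Since $[f]_a=\chi(M(a)-I)=0$,
\[
f(\hat y)=f(\hat y)-[f]_a(\hat y)=\sum_{r<L}\chi_r\sum_{m\ge L}p_a(r,m)\bigl(\hat y^m-[y^m]_a(\hat y)\bigr).
\]
By \eqref{piY}, $[y^m]_a(\hat y)\le(\hat y/b)^{L-1}b^m<\hat y^m$ for $m\ge L$. Some $p_a(r,m)$ in the sum is positive, so $c_1>0$.

\subsection{The regions (B5) and (B6)}
Here $(a,b)=z_2$, and the symmetric form of (C1) applies. So each $\tilde h_r$, $r<L$, is meromorphic in a disc of radius larger than $b$, and its only singularity there is a simple pole at $b$. By \eqref{B},
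\begin{equation}\label{pole}
B(x,y)=\frac{\beta(x)}{1-y/b}+B_0(x,y),\qquad\beta(x)=\vk_2(j)\sum_{r<L}\nu_2(r)\tilde A_r(x,b),
\end{equation}
where $B_0$ is analytic near $\{|x|=a\}\times\{|y|\le b\}$. By the definition of $c_2$,
\[
\beta(a)=c_2\,\m_1(z_2)\,\vk_2(j)>0 .
\]
The remainder of the polar part is explicit:
\begin{equation}\label{rempole}
\Bigl[\frac1{1-y/b}\Bigr]_x=\frac1{1-y/b}\Bigl(1-\frac{W_x(y)}{W_x(b)}\Bigr).
\end{equation}
Hence $h$ is meromorphic as claimed. By Lemma~\ref{LW}~ii), $[B]_x\sim\beta(a)v/(1-Y_1(x)/b)$ as $x\to a$. The denominator is equivalent to $Y_1'(a)(a-x)/b$ if $a<x_P^{**}$, and to $s$ if $a=x_P^{**}$. We have $\rho(a)<1$ in (C4) and (C7), and $\rho(a)=1$ in (C5) and (C6). With \eqref{resolvent} and $vu=1$, we obtain
\begin{equation}\label{sing2}
\begin{aligned}
&\text{(C4)}\quad h\sim\frac{b\beta(a)\,v(I-M(a))^{-1}}{Y_1'(a)(a-x)},&\quad
&\text{(C5)}\quad h\sim\frac{b\beta(a)\,\chi}{Y_1'(a)\rho'(a)(a-x)^2},\\
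&\text{(C6)}\quad h\sim\frac{\beta(a)\,\chi}{s^2\,\chi\hat q},&
&\text{(C7)}\quad h\sim\frac{\beta(a)\,v(I-M(a))^{-1}}{s}.
\end{aligned}
\end{equation}
The transfer theorem gives Theorem~\ref{Taxes} for $m<L$. In (C5), $(\nu_1(r))_{r<L}$ is again a positive multiple of $\chi$, so Section~\ref{Spos} shows that $c_1>0$.

\subsection{Proof of Theorem~\ref{Taxes}}
For a given $m$, repeat the argument with a value of $L$ larger than $m$. The functions $R_1$ and $R_2$, and hence the cases, do not depend on $L$. The new function $\vk_1$ is a positive multiple of the former one, since both describe the row $0$. \qed

\subsection{The numerator at the branch point}
\begin{lemma}\label{LF}
If $a=x_P^{**}$, then $F(z(s))$ is meromorphic at $s=0$, and
\[
F(z(s))=\begin{cases}2\vk_1(j)+O(s)&\text{in (C2)},\\ 2\vk_1(j)s+O(s^2)&\text{in (C3)},\\ O(1)&\text{in (C6)},\\ -2\beta(a)/s+O(1)&\text{in (C7)}.\end{cases}
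\]
\end{lemma}

\begin{proof}
On the curve $P=1$, $F$ coincides with the right-hand side of \eqref{FE2}, whose remainder is zero. Also $\Delta_sy^r=0$ for $r<L$. So Lemma~\ref{Lbranch} gives
\[
F(z(s))=\sum_{r<L}h_r\,\Delta_s(y^r\phi_{(L,r)})+\Delta_sB=h\bigl(2s\hat q+O(s^2)\bigr)+\Delta_sB .
\]
In (C2) and (C3), $\Delta_sB=2s\langle B,q\rangle+O(s^2)$. We conclude with \eqref{sing1} and, in (C3), with $\langle B,q\rangle+h(a)\hat q=\vk_1(j)$. In (C6) and (C7), \eqref{pole} and \eqref{rempole} give
\[
\Delta_sB=\frac{\beta(x(s))\,W_{x(s)}(y(s))}{(1-y(s)/b)\,W_{x(s)}(b)}+O(s)=-\frac{2\beta(a)}s+O(1).
\]
By \eqref{sing2}, the term containing $h$ is $2\beta(a)/s+O(1)$ in (C6), and is $O(1)$ in (C7).
\end{proof}

\section{Asymptotics along Directions of $\mathbb S^1_+$}\label{Sdir}

For a Laurent series $f(z)=\sum_\ell f_\ell z^\ell$, let $G_\mu^f(k)=\sum_\ell f_\ell\,G_\mu(k-\ell)$. On $\Do$ we have $1/(1-P)=\sum_kG_\mu(k)z^k$. Comparing coefficients in \eqref{FE} gives
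\begin{equation}\label{split}
g(j,k)=I_0(k)+I_1(k)+I_2(k),\qquad I_i=G_\mu^{F_i}.
\end{equation}

\subsection{Regular terms}
\begin{lemma}\label{Lreg}
If $f$ converges absolutely in a neighborhood of $z_D(w)$, then $G_\mu^f(k)/G_\mu(k)\to f(z_D(w))$ as $\|k\|\to\infty$ and $w_k\to w$.
\end{lemma}

\begin{proof}
The definition of $\lambda$ gives $z_D(w_{k-\ell})^\ell\le e^{\lambda(k)-\lambda(k-\ell)}\le z_D(w_k)^\ell$. By \eqref{NS}, the ratio $G_\mu(k-\ell)/G_\mu(k)$ therefore tends to $z_D(w)^\ell$. Since $G_\mu(k)\asymp(1+\|k\|)^{-1/2}e^{-\lambda(k)}$ on $\Z^2$, this ratio is at most $C(1+\|\ell\|)^{1/2}z_D(w_k)^\ell$. Dominated convergence applies.
\end{proof}

The lemma always applies to $I_0$. It applies to $I_1$ if $x_D(w)<x_d$, and to $I_2$ if $y_D(w)<y_d$.

\subsection{The contribution of a pole}
Put $\Pi_i(k)=z_i^{-k}\Phi(t_i(k))$.

\begin{lemma}\label{Lpole}
Let $k_2\to\infty$ and $w_k\to w\in\mathbb S^1_+$.
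\begin{enumerate}[label=\roman*)]
\item In (C1), if $x_D(w)\ge x_d$, then $I_1(k)\sim c_1\vk_1(j)\Pi_1(k)$ and $G_\mu(k)=o(\Pi_1(k))$.
\item In (C4), $I_1(k)=O(z_1^{-k})$.
\item In (C5), $I_1(k)=O(\|k\|z_1^{-k})$. If $w=(1,0)$, then $I_1(k)\sim c_1\vk_1(j)k_1z_1^{-k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $m=k_2$ and $\omega(i)=z_1^{(i,m)}G_\mu(i,m)$. By \eqref{NS}, uniformly in $i\in\Z$,
\begin{equation}\label{omega}
\omega(i)\sim\frac{C(i/m)}{\sqrt m}\,e^{-m\Lambda(i/m)},\qquad\Lambda(\xi)=\lambda(\xi,1)-\ln z_1^{(\xi,1)},
\end{equation}
where $C(\cdot)$ is positive, continuous and bounded. Up to an affine term, $\Lambda$ is the Legendre transform of $\alpha\mapsto-\ln Y_2(e^\alpha)$. So it is smooth, $\Lambda''>0$, and its minimum $0$ is attained at $\xi_1=\m_1(z_1)/\m_2(z_1)$. Consequently $\sum_i\omega(i)=O(1)$ and $\sum_i|i|\,\omega(i)=O(m)$. Also, for each $\delta>0$, the indices with $|i/m-\xi_1|>\delta$ have an exponentially small total weight.

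\emph{Step 1: partial sums of $\omega$.} Suppose that $x_D(w)\ge x_d$, that is, $\lim k_1/m\ge\xi_1$. Let $\Sigma=\sum_{i\le k_1}\omega(i)$. This sum contains a term with $i/m\to\xi_1$, so $\Sigma\ge e^{-o(m)}$. Hence, if $\delta_m\to0$ slowly enough, the indices outside the window $|i/m-\xi_1|\le\delta_m$ contribute $o(\Sigma)$.

On the window $\Lambda'\to0$. So, uniformly there, $\omega(i-n)\sim\omega(i)$ for each fixed $n$, and
\[
\omega(i)\sim C(\xi_1)\sqrt m\int_{(i-1)/m}^{i/m}e^{-m\Lambda(\xi)}\,d\xi .
\]
The first relation implies that
\begin{equation}\label{noatom}
\max_{i\le k_1}\omega(i)=o(\Sigma).
\end{equation}
In the second, substitute $t=\operatorname{sgn}(\xi-\xi_1)\sqrt{2m\Lambda(\xi)}$. On the window $dt\sim\sqrt{m\Lambda''(\xi_1)}\,d\xi$, and $\xi=k_1/m$ corresponds to $t=t_1(k)$. The Gaussian mass outside the window is also $o(\Sigma)$ if $\delta_m\to0$ slowly enough. Thus $\Sigma\sim C'\,\Phi(t_1(k))$ for a constant $C'$.

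The same computation gives $\sum_{i\in\Z}\omega(i)\to C'$. This full sum is the Green function at $m$ of the second coordinate of the walk with jump law $\mu(\ell)z_1^\ell$. By the renewal theorem \cite[\S24]{Sp}, it tends to $1/\m_2(z_1)$. Therefore
\begin{equation}\label{Sigma}
\Sigma\sim\Phi(t_1(k))/\m_2(z_1).
\end{equation}

\emph{Step 2: convolution.} By the definition of $F_1$,
\begin{equation}\label{conv}
z_1^kI_1(k)=\sum_{r<L}\sum_{i\le k_1}\Bigl(x_d^{k_1-i}g\bigl(j,(k_1-i,r)\bigr)\Bigr)\,\frac{G_\mu^{A_r}(i,m)}{G_\mu(i,m)}\;\omega(i).
\end{equation}
By Lemma~\ref{Lreg} and the compactness of the unit circle, the middle factor is bounded. It tends to $A_r(z_1)$ uniformly on the window.

In (C1) and (C4), the first factor is bounded and tends to $\nu_1(r)\vk_1(j)$ as $k_1-i\to\infty$. Boundedness gives ii). For i), \eqref{noatom} shows that bounded values of $k_1-i$ contribute $o(\Sigma)$. Hence
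\[
z_1^kI_1(k)=\Bigl(\vk_1(j)\sum_{r<L}\nu_1(r)A_r(z_1)+o(1)\Bigr)\Sigma,
\]
and \eqref{Sigma} and \eqref{c1} give the equivalent. The relation $G_\mu=o(\Pi_1)$ is \eqref{noatom} for $i=k_1$.

In (C5), the first factor is $1+k_1-i$ times a factor with the two properties above. Replacing $1+k_1-i$ by $k_1$ changes \eqref{conv} by $O(m)$. The same argument then gives iii), since $m=o(k_1)$ and $t_1(k)\to\infty$ when $w=(1,0)$.
\end{proof}

\subsection{The contribution of a branch point}
\begin{lemma}\label{Ledge}
In (C2), (C3), (C6) and (C7), the equivalents of Theorem~\ref{Tdir} hold as $k_2\to\infty$ with $k_2/k_1\to0$.
\end{lemma}

\begin{proof}
Here $z_1=(a,b)$, and $z_2=z_1$ in (C6) and (C7). Write $\m_1=\m_1(z_1)$ and $m=k_2$.

\emph{Step 1: continuation of the rows, uniformly in $m$.} For $|x|<a$ close to $a$, and $\eta$ slightly larger than $Y_1(|x|)$, \eqref{FE} gives
\[
h_m(x)=\frac1{2\pi i}\oint_{|y|=\eta}\frac{F(x,y)}{1-P(x,y)}\,\frac{dy}{y^{m+1}} .
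\]
The radius $\eta$ is slightly smaller than $b$. Working near a given point of the circle $|x|=a$, we increase it to a fixed $b'$ slightly larger than $b$.

In (C6) and (C7) we cross the pole \eqref{pole}. It contributes $b^{-m}\Theta(x)$, with $\Theta(x)=\beta(x)/(1-P(x,b))$. In (C2) and (C3) we put $\Theta=0$. Near a point $x_0\neq a$ no zero of $1-P$ is crossed, by \eqref{aper}. For $x=x(s)$ near $a$, with $\Re s>0$, the only zero crossed is $y(s)$. Thus
\begin{equation}\label{row}
h_m(x(s))=\frac{F(z(s))}{y(s)\,\partial_yP(z(s))}\,y(s)^{-m}+b^{-m}\Theta(x(s))+\mathcal E_m(s),
\end{equation}
where $\mathcal E_m$ is the integral over $|y|=b'$.

By Section~\ref{Ssing}, these formulas continue $h_m$ to neighborhoods which do not depend on $m$. So, for a small fixed $s_1>0$, all the $h_m$ are analytic in the disc $|x|\le a'=x(is_1)$ slit along $[a,a']$, and they are bounded by $C^{m+1}$ on $|x|=a'$. Apply Cauchy's formula on this circle and around the slit. Since $dx/x=-\sigma^2s\,ds$ and $m=o(k_1)$, we get, for some $c>0$,
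\begin{equation}\label{cauchy}
g(j,k)=\frac{\sigma^2}{2\pi i}\int_{\mathcal C}h_m(x(s))\,x(s)^{-k_1}s\,ds+O(z_1^{-k}e^{-ck_1}).
\end{equation}
The path $\mathcal C$ goes from $-is_1$ to $is_1$ and passes to the right of $0$.

\emph{Step 2: the last two terms of \eqref{row}.} In (C6) and (C7), $\Theta$ has a simple pole at $a$, because $1-P(x,b)\sim\m_1(1-x/a)$. Its contribution to \eqref{cauchy} is exactly
\[
\beta(a)z_1^{-k}/\m_1=c_2\vk_2(j)z_1^{-k}.
\]
By \eqref{sing1} and \eqref{sing2}, $\mathcal E_m(s)=O(b'^{-m}|s|^{-2\gamma-2})$. In (C3) this holds after subtracting the constant $\mathcal E_m(0)$, whose contribution is zero by parity. Let $\mathcal C$ follow the imaginary axis, except for a half-circle of radius $k_1^{-1/2}$. Then the contribution of $\mathcal E_m$ is
\begin{equation}\label{errE}
O\bigl(z_1^{-k}(b/b')^{k_2}k_1^\gamma\bigr).
\end{equation}

\emph{Step 3: the saddle point.} We have $y(s)\partial_yP(z(s))\sim\sigma^2\m_1s$. So the first term of \eqref{row} contributes
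\[
J(\psi)=\frac1{2\pi i}\int_{\mathcal C}\psi(s)z(s)^{-k}\,ds,\qquad\psi(s)=\frac{F(z(s))}{\m_1}\,(1+O(s)),
\]
where $\psi$ is meromorphic and does not depend on $k$. Let $\theta=k_2/k_1$. Then $z(s)^{-k}=z_1^{-k}e^{k_1f(s)}$, with $f(s)=\sigma^2s^2/2-\theta\ln(y(s)/b)$. The function $f$ has a unique critical point $s_k$ near $0$. It is real, $s_k\sim\theta/\sigma^2$, and $z(s_k)=z_D(w_k)$. Define $t>0$ by $k_1f(s_k)=-t^2/2$. By \eqref{NS},
\begin{equation}\label{t}
t\sim\frac{k_2}{\sigma\sqrt{k_1}},\qquad t^2=o(k_2),\qquad G_\mu(k)\sim\frac{z_1^{-k}e^{-t^2/2}}{\m_1\sigma\sqrt{2\pi k_1}} .
\end{equation}
Introduce the variable
\[
\vartheta=(s-s_k)\sqrt{2(f(s)-f(s_k))/(s-s_k)^2}.
\]
It is analytic in $(s,\theta)$ near $(0,0)$ and equals $\sigma s$ when $\theta=0$. So it is conformal on a fixed disc, with a uniformly bounded inverse $s(\vartheta)$, and $s'(0)\to1/\sigma$. The point $s=0$ corresponds to $\vartheta_0=-t/\sqrt{k_1}<0$. The images of the end points of $\mathcal C$ tend to $\pm i\sigma s_1$. Hence
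\[
J(\psi)=z_1^{-k}e^{-t^2/2}\Bigl(\frac1{2\pi i}\int_{-i\sigma s_1}^{i\sigma s_1}\psi(s(\vartheta))\,s'(\vartheta)\,e^{k_1\vartheta^2/2}\,d\vartheta+O(e^{-ck_1})\Bigr).
\]
If $\psi$ is analytic, expand the amplitude to second order at $\vartheta=0$. The linear term integrates to zero, so
\begin{equation}\label{J1}
J(\psi)=\m_1G_\mu(k)\bigl((1+o(1))\psi(s_k)+O(1/k_1)\bigr).
\end{equation}
For $\psi=1/s$, the difference $s'(\vartheta)/s(\vartheta)-1/(\vartheta-\vartheta_0)$ is analytic, and it is uniformly bounded by the maximum principle. Moreover,
\[
\frac1{2\pi i}\int_{i\R}\frac{e^{k_1\vartheta^2/2}}{\vartheta-\vartheta_0}\,d\vartheta=\frac1{2\pi}\int_\R\frac{e^{-\xi^2/2}}{t+i\xi}\,d\xi=e^{t^2/2}\,\Phi(-t).
\]
Therefore
\begin{equation}\label{J2}
J(1/s)=z_1^{-k}\,\Phi(-t)+O(G_\mu(k)).
\end{equation}

\emph{Step 4: conclusion.} We insert Lemma~\ref{LF}. By \eqref{J1}, $J(\psi)\sim2\vk_1(j)G_\mu(k)$ in (C2). In (C3), $J(\psi)\sim2\vk_1(j)s_kG_\mu(k)$, because $k_1s_k\to\infty$. In both cases the errors in \eqref{cauchy} and \eqref{errE} are negligible, by \eqref{t}.

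In (C6), $\psi$ is analytic and $J(\psi)=O(z_1^{-k}k_1^{-1/2})$. So the contribution of $\Theta$ dominates.

In (C7), $\psi(s)+2c_2\vk_2(j)/s$ is analytic. So Step~2, \eqref{J1} and \eqref{J2} give
\[
g(j,k)=c_2\vk_2(j)z_1^{-k}\bigl(1-2\Phi(-t)+O(k_1^{-1/2})\bigr).
\]
Here $1-2\Phi(-t)=2\Phi(t)-1\asymp\min\{1,k_2/\sqrt{k_1}\}$, which dominates the error. By \eqref{t}, it is equivalent to $2\Phi(k_2/(\sigma\sqrt{k_1}))-1$.
\end{proof}

\subsection{Proof of Theorem~\ref{Tdir}}
By compactness we may assume in all cases that $w_k\to w$. Write $(x_w,y_w)=z_D(w)$. We use \eqref{split} and two observations, together with their symmetric forms. If $x_w>x_d$, then $t_1(k)\to+\infty$ and $\Pi_1(k)\sim z_1^{-k}$. If $x_w<x_d$, then $t_1(k)\le-c\sqrt{\|k\|}$, and $\Pi_1(k)\le e^{-\lambda(k)}/|t_1(k)|=O(G_\mu(k))$.

\emph{Regions (B0) and (B1).} Since $(x_d,y_d)\in D$, we have $x_w\ge x_d$ or $y_w\ge y_d$. So $G_\mu=o(\Pi_1+\Pi_2)$ by Lemma~\ref{Lpole}. For $i=1,2$, either $I_i\sim c_i\vk_i(j)\Pi_i$, or both $I_i$ and $\Pi_i$ are $O(G_\mu)$. Also $I_0=O(G_\mu)$. Hence
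\[
g(j,k)\sim c_1\vk_1(j)\Pi_1(k)+c_2\vk_2(j)\Pi_2(k).
\]
In (B1), $z_1=z_2$ and $t_2=-t_1$, which gives ii).

In (B0), this gives i) if $x_w>x_d$ and $y_w>y_d$. Suppose that $x_w\le x_d$, the remaining case being symmetric. Then $w_2>0$, and $y_w>y_d$ because $(x_d,y_d)\in\Do$. The function $x\mapsto(x,Y_2(x))^w$ is strictly decreasing for $x\ge x_w$. Since $x_d<X_2(y_d)$, we get $z_1^w>z_2^w$. So both $\Pi_1(k)$ and $z_1^{-k}$ are negligible with respect to $z_2^{-k}\sim\Pi_2(k)$, and i) holds again.

\emph{Region (B2).} If $\zeta=z_D(w)\in\mathcal A$, Lemma~\ref{Lreg} applies to the three terms, and $g(j,k)/G_\mu(k)\to F(\zeta)$. Since $P(\zeta)=1$, \eqref{kappa} gives
\[
F(\zeta)=\zeta^j+\sum_\ell g(j,\ell)\,\zeta^\ell(\phi_\ell(\zeta)-1)=\vk_\zeta(j)>0.
\]
If $x_w\ge x_d$, then $y_w<y_d$ by Lemma~\ref{Lgeo}~iii), so $I_0+I_2=O(G_\mu)$. In (C1) we conclude with Lemma~\ref{Lpole}. In (C2) and (C3) we must have $w=(1,0)$, and Lemma~\ref{Ledge} applies.

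\emph{Regions (B5) and (B6).} By Lemma~\ref{Lgeo}~i), $y_w\ge Y_1(x_P^{**})\ge y_d$. The equality $y_w=y_d$ requires $x_d=x_P^{**}$ and $w=(1,0)$, a case settled by Lemma~\ref{Ledge}. Otherwise $y_w>y_d$, and the symmetric form of Lemma~\ref{Lpole}~i) gives
\[
I_0(k)+I_2(k)\sim c_2\vk_2(j)z_2^{-k},\qquad G_\mu(k)=o(z_2^{-k}).
\]
In (C6) and (C7) we then have $w\ne(1,0)$. So $I_1=O(G_\mu)$ and $k_2/\sqrt{k_1}\to\infty$, which gives iv). In (C4) and (C5), the ratio $z_1^{-k}/z_2^{-k}=(Y_1(x_d)/Y_2(x_d))^{k_2}$ decreases geometrically in $k_2$. By Lemma~\ref{Lpole}, $I_1$ is negligible in (C4). In (C5), either $w=(1,0)$ and $I_1\sim c_1\vk_2(j)k_1z_1^{-k}$, or both $I_1$ and $k_1z_1^{-k}$ are $o(z_2^{-k})$. The regions (B3) and (B4) are symmetric. \qed

\begin{thebibliography}{99}

\bibitem{BF} C.~Banderier and P.~Flajolet, \emph{Basic analytic combinatorics of directed lattice paths}, Theoret. Comput. Sci. \textbf{281} (2002), 37--80.

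\bibitem{BM} A.~A. Borovkov and A.~A. Mogul'skii, \emph{Large deviations for Markov chains in the positive quadrant}, Russian Math. Surveys \textbf{56} (2001), 803--916.

\bibitem{Dy} E.~B. Dynkin, \emph{The boundary theory of Markov processes (discrete case)}, Uspehi Mat. Nauk \textbf{24} (1969), no.~2, 3--42.

\bibitem{FS} P.~Flajolet and R.~Sedgewick, \emph{Analytic combinatorics}, Cambridge University Press, 2009.

\bibitem{FKP} S.~Franceschi, I.~Kourkova and M.~Petit, \emph{Asymptotics for the Green's functions of a transient reflected Brownian motion in a wedge}, arXiv:2310.02673.

\bibitem{I} I.~Ignatiouk-Robert, \emph{A classification of asymptotic behaviors of Green functions of random walks in the quadrant}, Electron. J. Probab. \textbf{30} (2025), 1--103. We quote the version arXiv:2311.06652.

\bibitem{IKR} I.~Ignatiouk-Robert, I.~Kurkova and K.~Raschel, \emph{Reflected random walks and unstable Martin boundary}, arXiv:2009.11596.

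\bibitem{KoM} M.~Kobayashi and M.~Miyazawa, \emph{Tail asymptotics of the stationary distribution of a two-dimensional reflecting random walk with unbounded upward jumps}, Adv. in Appl. Probab. \textbf{46} (2014), 365--399.

\bibitem{KM} I.~A. Kurkova and V.~A. Malyshev, \emph{Martin boundary and elliptic curves}, Markov Process. Related Fields \textbf{4} (1998), 203--272.

\bibitem{LR} R.~Lugannani and S.~Rice, \emph{Saddle point approximation for the distribution of the sum of independent random variables}, Adv. in Appl. Probab. \textbf{12} (1980), 475--490.

\bibitem{Ma} V.~A. Malyshev, \emph{Asymptotic behavior of the stationary probabilities for two-dimensional positive random walks}, Sibirsk. Mat. Zh. \textbf{14} (1973), 156--169.

\bibitem{Mi} M.~Miyazawa, \emph{Tail decay rates in double QBD processes and related reflected random walks}, Math. Oper. Res. \textbf{34} (2009), 547--575.

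\bibitem{NS} P.~Ney and F.~Spitzer, \emph{The Martin boundary for random walk}, Trans. Amer. Math. Soc. \textbf{121} (1966), 116--132.

\bibitem{O1} T.~Ozawa, \emph{Exact asymptotics of the stationary tail probabilities in an arbitrary direction in a two-dimensional discrete-time QBD process}, arXiv:2301.02434.

\bibitem{O2} T.~Ozawa, \emph{Asymptotics of the occupation measure defined on a nonnegative matrix of two-dimensional quasi-birth-and-death type}, arXiv:2502.14246.

\bibitem{OK} T.~Ozawa and M.~Kobayashi, \emph{Exact asymptotic formulae of the stationary distribution of a discrete-time two-dimensional QBD process}, arXiv:1707.05475.

\bibitem{Sp} F.~Spitzer, \emph{Principles of random walk}, Van Nostrand, 1964.

\bibitem{vdW} B.~L. van der Waerden, \emph{On the method of saddle points}, Appl. Sci. Res. B \textbf{2} (1951), 33--45.

\end{thebibliography}
\end{document}
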